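\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=16.5pt

\title[The minimal equivariant Levi reduction]{A short construction
of the minimal equivariant Levi reduction of a principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected reductive group, and let $E_G$ be a principal
$G$--bundle over an irreducible projective variety, equivariant for a
group $\Gamma$. Biswas and Parameswaran showed, in characteristic
zero, that the minimal Levi subgroups to which $E_G$ reduces
equivariantly form one conjugacy class. We give a short proof of
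their theorem, valid in every characteristic. Existence comes from
differentiating one polynomial equation, and minimality and
uniqueness from one inclusion of level sets. The uniqueness of the
reduction, as first stated, needs a correction by the normalizer of
the Levi subgroup. We prove the corrected statement and determine
exactly when the original one holds.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Grothendieck, the structure group of a principal
bundle on the complex projective line, if connected and reductive,
can be reduced to a maximal torus \cite{Gr}. Over other projective
varieties this fails, but a vector bundle still has an essentially
unique decomposition into indecomposable summands \cite{At}. Balaji,
Biswas and Nagaraj extended the latter result to principal bundles,
with reductions to Levi subgroups in place of decompositions
\cite{BBN1}. Biswas and Parameswaran treated bundles with a group
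action, first for maximal tori \cite{BP1} and then for all Levi
subgroups \cite{BP2}.

Our purpose is to give a simpler proof of the main result of
\cite{BP2}, namely its Theorem 4.1. Statements of \cite{BP2} are
quoted from the arXiv version of October 2003.

Throughout, $k$ is an algebraically closed field of any
characteristic, $M$ an irreducible projective variety over $k$, and
$G$ a connected reductive group over $k$. A \textit{Levi subgroup} of
$G$ is the centralizer $C_G(S)$ of a torus $S\subset G$. We fix a
principal $G$--bundle $E_G$ over $M$ and an abstract group $\Gamma$
that acts compatibly on $M$ and $E_G$, by algebraic automorphisms
commuting with $G$. Write
$$
A\,:=\,\mathrm{Aut}(E_G)^\Gamma
$$
for the group of bundle automorphisms that commute with $\Gamma$.
Evaluating a maximal torus of $A$ at a point of $E_G$ gives a torus
$T_0\subset G$. Put $H_0=C_G(T_0)$.

Theorem \ref{thm} says that $E_G$ has a $\Gamma$--equivariant
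reduction $E_{H_0}$ to $H_0$, and that any such reduction has the
following properties:
\begin{enumerate}
\item for each $\Gamma$--equivariant reduction $E_H$ to a Levi
subgroup $H$, there are $\tau\in A$ and $g\in G$ with
$g^{-1}H_0g\subset H$ and $E_{H_0}g\subset\tau\cdot E_H$;
\item each $\Gamma$--equivariant reduction to $H_0$ has the form
$\tau\cdot E_{H_0}n$, with $\tau\in A$ and $n$ in the normalizer
$N_G(H_0)$.
\end{enumerate}
In \cite{BP2} the second property is stated without $n$. In that form
it is false, already for ${\mathcal O}\oplus{\mathcal O}(1)$ on
${\mathbb P}^1$ (Example \ref{exa}); the element $n$ is the
permutation of the summands in Atiyah's theorem. Proposition
\ref{prop-orbits} says exactly when $n$ can be omitted. All the other
assertions of \cite[Theorem 4.1]{BP2} are proved as stated.

The main difficulty is to show that the evaluations of a torus of $A$
at different points of $E_G$ are conjugate in $G$. In \cite{BP2} this
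is done by comparing characteristic polynomials in all
representations of $G$, and then applying Steinberg's theorem that
characters generate the functions on the quotient of a maximal torus
by the Weyl group. The shorter account of \cite{BBN1} and \cite{BP2}
in \cite[\S 4]{BDP} uses the classification of semisimple conjugacy
classes by that quotient. For trivial $\Gamma$, there is a
construction over any algebraically closed field through Tannakian
categories \cite{BBN2}; positive characteristic is also treated in
\cite{BBNP}. A related construction in \cite[\S 2.1]{BM} appeals to
the rigidity of tori, and \cite{JY} describes the maximal tori of
automorphism groups of bundles on stacks.

Here these tools are replaced by linear algebra. We regard $A$ as a
group of matrix valued functions on $E_G$. A torus of $A$ consists of
polynomials in one of its elements $t$, and $t$ satisfies an equation
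$p(t)=0$ with simple roots. Differentiating $p$ shows that the values
of $t$ stay in one conjugacy class (Lemma \ref{lem-open}). It follows
that the equivariant Levi reductions are precisely the level sets of
the tori of $A$ (Lemma \ref{lem-level} and Proposition
\ref{prop-level}). A larger torus has smaller level sets, and this
one observation replaces the separate arguments for minimality,
conjugacy and uniqueness in \cite{BP2}. No structure theory or
invariant theory of reductive groups is used.

Several ingredients are borrowed. Cutting out the reduction by a
general element of a torus, and comparing reductions by conjugating
maximal tori, are ideas of \cite{BBN1} and \cite{BP2}. Lemma
\ref{lem-open} is classical in substance. Its proof is the tangent
space method of Weil \cite{We} and Richardson \cite{Ri}, and the
minimal polynomial plays a similar part in
\cite[9.1, 9.2]{Bo}.

\section{Tori from equivariant Levi reductions}

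Varieties and algebraic groups are taken to be reduced, and points
are closed points. Besides the diagonalizability of representations
of a torus, we use three standard facts on linear algebraic groups.
\begin{itemize}
\item[(F1)] An orbit of an algebraic action is smooth, and it is open
in its closure \cite[1.8]{Bo}.
\item[(F2)] Let $O$ be the $G$--orbit of a point with stabilizer $H$.
If the orbit map $G\to O$ has surjective differential at $e$, then it
induces an isomorphism $G/H\to O$ \cite[6.7]{Bo}.
\item[(F3)] The maximal tori of a linear algebraic group are
conjugate \cite[11.3]{Bo}.
\end{itemize}

A reduction of $E_G$ to a closed subgroup $H$ is a section of
$E_G/H$, or equivalently a morphism $u:E_G\to G/H$ satisfying
$u(zg)=g^{-1}u(z)$. We identify it with the principal $H$--bundle
$E_H=u^{-1}(eH)\subset E_G$. It is called
$\Gamma$--\textit{equivariant} if $\Gamma$ preserves $E_H$. In that
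case, for $\tau\in A$ and $g\in G$, the subset $\tau\cdot E_Hg$ is a
$\Gamma$--equivariant reduction to $g^{-1}Hg$.

Fix a closed embedding $G\subset\mathrm{GL}(V)$. Let $R$ be the
algebra, under pointwise operations, of all morphisms
$a:E_G\to\mathrm{End}(V)$ such that
\begin{equation}\label{eq-equiv}
a(zg)\,=\,g^{-1}a(z)g\qquad (z\in E_G,\ g\in G).
\end{equation}
This is the algebra of global endomorphisms of the vector bundle
associated to $V$. It is finite dimensional because $M$ is
projective. The automorphisms of $E_G$ are the maps
$$
z\,\longmapsto\, a\cdot z\,:=\,z\,a(z),
$$
where $a\in R$ takes its values in $G$. By \eqref{eq-equiv},
composition corresponds to the product in $R$. Such an automorphism
commutes with $\gamma\in\Gamma$ if and only if $a(\gamma z)=a(z)$ for
all $z$. Thus
$$
A\,=\,\{a\in R\ \mid\ a(\gamma z)=a(z)\in G
\text{ for all }z\in E_G,\ \gamma\in\Gamma\}.
$$
Both $\mathrm{Aut}(E_G)$ and $A$ are closed subgroups of $R^\times$,
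and this is their usual structure of linear algebraic group.
Evaluation at a point $z$ is a homomorphism of algebraic groups to
$G$. The image of a subgroup $S$ is denoted by $S(z)$.

\begin{definition}
The \textit{level set} of a subgroup $S\subset\mathrm{Aut}(E_G)$
through $z\in E_G$ is
$$
E(S,z)\,:=\,\{w\in E_G\ \mid\ a(w)=a(z)\text{ for all }a\in S\}.
$$
\end{definition}

If $S\subset A$, then $E(S,z)$ is preserved by $\Gamma$, since the
functions defining it are $\Gamma$--invariant. For $g\in G$ and
$\tau\in\mathrm{Aut}(E_G)$ we have
\begin{equation}\label{eq-move}
E(S,z)g\,=\,E(S,zg),\qquad
\tau\cdot E(S,z)\,=\,E(\tau S\tau^{-1},\tau\cdot z).
\end{equation}
Both follow from \eqref{eq-equiv}, the second because
$(\tau a\tau^{-1})(\tau\cdot w)=a(w)$.

\begin{lemma}\label{lem-level}
Let $E_H$ be a $\Gamma$--equivariant reduction to a Levi subgroup
$H$. There is a torus $S\subset A$ such that $E_H=E(S,z)$ for every
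$z\in E_H$.
\end{lemma}

\begin{proof}
Write $H=C_G(S_0)$ with $S_0$ a torus. We have
$E_G=(E_H\times G)/H$, and each $c\in S_0$ commutes with $H$. So the
formula
\begin{equation}\label{eq-ac}
a_c(wg)\,=\,g^{-1}cg\qquad (w\in E_H,\ g\in G)
\end{equation}
defines an element $a_c\in R$. It lies in $A$, because
$\gamma w\in E_H$ for all $\gamma\in\Gamma$. The homomorphism
$c\mapsto a_c$ is algebraic, since each value of $a_c$ depends
algebraically on $c$, and finitely many evaluations embed $R$
linearly in a power of $\mathrm{End}(V)$. Its image $S$ is therefore
a torus. By \eqref{eq-ac}, the point $wg$ belongs to $E(S,z)$ if and
only if $g$ centralizes $S_0$, that is, if and only if $wg\in E_H$.
\end{proof}

\section{Equivariant Levi reductions from tori}

The converse of Lemma \ref{lem-level} rests on the following
computation.

\begin{lemma}\label{lem-open}
Let $p\in k[x]$ be a nonzero polynomial without repeated roots, and
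let
$$
X\,:=\,\{g\in G\ \mid\ p(g)=0\text{ in }\mathrm{End}(V)\}.
$$
For every $s\in X$, the conjugacy class $O$ of $s$ in $G$ is open in
$X$, and $g\mapsto gsg^{-1}$ induces an isomorphism $G/C_G(s)\to O$.
\end{lemma}

\begin{proof}
We view tangent spaces, including ${\mathfrak g}=T_eG$, as subspaces
of $\mathrm{End}(V)$. The matrix $s$ is diagonalizable. Hence so is
the operator $\sigma(v)=svs^{-1}$ on $\mathrm{End}(V)$, and also on
the invariant subspace $T_sG={\mathfrak g}s$. So $T_sG$ is the direct
sum of the kernel and the image of $1-\sigma$. As
$(1-\sigma)(ys)=ys-sy$, this reads
$$
T_sG\,=\,K\oplus[{\mathfrak g},s],\qquad
K:=\{v\in T_sG\ \mid\ vs=sv\}.
$$
The second summand is the image of the differential at $e$ of
$g\mapsto gsg^{-1}$. Thus $[{\mathfrak g},s]\subset T_sO\subset T_sX$.

Let $v\in K\cap T_sX$. Since $v$ commutes with $s$, the derivative of
$p$ at $s$ in the direction $v$ is $p'(s)v$. It vanishes because $v$
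is tangent to $X$. But $p'(s)$ is invertible, as $p$ and $p'$ are
coprime and $p(s)=0$. So $v=0$, and therefore
$$
[{\mathfrak g},s]\,=\,T_sO\,=\,T_sX .
$$
The first equality gives the asserted isomorphism, by (F2). The
second, with (F1), gives
$$
\dim O\,\le\,\dim_sX\,\le\,\dim T_sX\,=\,\dim O .
$$
Hence $X$ is smooth at $s$, and its only irreducible component
through $s$ is the closure of $O$. By (F1), $O$ contains a
neighborhood of $s$ in $X$. The same holds at every point of $O$.
\end{proof}

\begin{proposition}\label{prop-level}
For every torus $S\subset A$ and every $z\in E_G$, the level set
$E(S,z)$ is a $\Gamma$--equivariant reduction of $E_G$ to the Levi
subgroup $H=C_G(S(z))$.
\end{proposition}

\begin{proof}
Diagonalize the action of $S$ on $R$ by left multiplication, and let
$\chi_1,\dots,\chi_r$ be its distinct weights. Since $S$ is
irreducible, there is $t\in S$ for which the numbers $\chi_i(t)$ are
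distinct. Put $p(x)=\prod_i(x-\chi_i(t))$. Then $p(t)$ annihilates
$R$, so $p(t)=0$. For the same reason each $a\in S$ equals $q(t)$,
where $q$ is any polynomial with $q(\chi_i(t))=\chi_i(a)$ for all
$i$. Setting $s=t(z)$, we obtain
$$
E(S,z)\,=\,\{w\in E_G\ \mid\ t(w)=s\},\qquad H\,=\,C_G(s).
$$

The morphism $t$ maps $E_G$ into the variety $X$ of Lemma
\ref{lem-open}, which is a disjoint union of open conjugacy classes.
Since $M$ and $G$ are connected, so is $E_G$. Hence $t$ maps $E_G$
into the class $O\cong G/H$ of $s$. By \eqref{eq-equiv}, the
resulting morphism $u:E_G\to G/H$ satisfies $u(wg)=g^{-1}u(w)$. So
$u^{-1}(eH)=E(S,z)$ is a reduction to $H$. It is preserved by
$\Gamma$ because $S\subset A$.
\end{proof}

In particular, every point of $E_G$ has the form $wg$ with
$w\in E(S,z)$, and $S(wg)=g^{-1}S(z)g$. So, as $z$ varies, the tori
$S(z)$ run through exactly one conjugacy class in $G$.

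\section{The minimal equivariant Levi reduction}

Fix a maximal torus $T\subset A$. The conjugacy class formed by the
tori $T(z)$ is independent of $T$, by (F3) and the identity
$(\tau T\tau^{-1})(z)=\tau(z)T(z)\tau(z)^{-1}$. Take any member
$T_0=T(z_0)$ of this class, and put $H_0=C_G(T_0)$. These are the
groups $T_0$ and $H_0$ of \cite[\S 4]{BP2}.

\begin{theorem}\label{thm}
With this notation, the following hold.
\begin{enumerate}
\item There is a $\Gamma$--equivariant reduction of $E_G$ to $H_0$.
\item There is no $\Gamma$--equivariant reduction of $E_G$ to a Levi
subgroup $H\subsetneq H_0$.
\item If $H$ is minimal among the Levi subgroups to which $E_G$ has a
$\Gamma$--equivariant reduction, then $H$ is conjugate to $H_0$.
\item Any two $\Gamma$--equivariant reductions $E_{H_0}$ and
$E'_{H_0}$ to $H_0$ satisfy $E'_{H_0}=\tau\cdot E_{H_0}n$ for some
$\tau\in A$ and $n\in N_G(H_0)$.
\item If $E_{H_0}$ and $E_H$ are $\Gamma$--equivariant reductions to
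$H_0$ and to a Levi subgroup $H$, then $g^{-1}H_0g\subset H$ and
$E_{H_0}g\subset\tau\cdot E_H$ for some $\tau\in A$ and $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop-level}, $P:=E(T,z_0)$ is a
$\Gamma$--equivariant reduction to $H_0$. This proves (1).

Let $E_H$ be a $\Gamma$--equivariant reduction to a Levi subgroup
$H$, and choose $z\in E_H$ in the fiber of $E_G$ that contains $z_0$.
By Lemma \ref{lem-level}, $E_H=E(S,z)$ for a torus $S\subset A$. By
(F3), there is $\tau\in A$ with $\tau S\tau^{-1}\subset T$. Write
$\tau\cdot z=z_0g$. Then \eqref{eq-move} gives
\begin{equation}\label{eq-key}
Pg\,=\,E(T,z_0g)\,\subset\,E(\tau S\tau^{-1},z_0g)\,=\,\tau\cdot E_H .
\end{equation}
On the fiber containing $z_0$ this says $z_0H_0g\subset z_0gH$, so
\begin{equation}\label{eq-groups}
g^{-1}H_0g\,\subset\, H .
\end{equation}

Suppose that $H\subset H_0$. The groups $g^{-1}H_0g\subset H_0$ have
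the same dimension and the same number of components, so they are
equal. Hence $H=H_0$ and $g\in N_G(H_0)$. This proves (2).

Since $Pg$ is a $\Gamma$--equivariant reduction to the Levi subgroup
$g^{-1}H_0g$, minimality of $H$ forces equality in
\eqref{eq-groups}. This proves (3).

If $H=H_0$, both ends of \eqref{eq-key} are reductions to $H_0$, so
they coincide. Thus the $\Gamma$--equivariant reductions to $H_0$
form a single orbit, that of $P$, under the commuting actions of $A$
and $N_G(H_0)$. This proves (4).

Finally, write $E_{H_0}=\tau_1\cdot Pn$ with $\tau_1\in A$ and
$n\in N_G(H_0)$. By \eqref{eq-key} and \eqref{eq-groups}, the
elements $\tau_1\tau$ and $n^{-1}g$ satisfy (5).
\end{proof}

\begin{remark}
The proof never uses that $G$ is reductive, and it uses only that $M$
is connected and complete. So Theorem \ref{thm} holds over any such
variety, for centralizers of tori in any connected linear algebraic
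group.
\end{remark}

\section{The role of the normalizer}

This last section compares Theorem \ref{thm}(4) with the fourth
assertion of \cite[Theorem 4.1]{BP2}, in which $n=e$.

\begin{example}\label{exa}
Let $M={\mathbb P}^1$, $G=\mathrm{GL}(2,k)$ and $\Gamma=\{e\}$. Let
$E_G$ be the frame bundle of ${\mathcal O}\oplus{\mathcal O}(1)$. The
frames $(v_1,v_2)$ with $v_1\in{\mathcal O}$ and
$v_2\in{\mathcal O}(1)$ form a reduction $E_D$ to the diagonal torus
$D$. Choose $z_0\in E_D$, and choose $T$ to contain the scalings of
the two summands. Then the torus $T_0$ contains $D$, so $T_0=H_0=D$.

The frames with $v_1\in{\mathcal O}(1)$ and $v_2\in{\mathcal O}$ form
a second reduction $E'_D$. An automorphism carrying $E_D$ to $E'_D$
would map ${\mathcal O}$ isomorphically onto ${\mathcal O}(1)$, which
is impossible.
\end{example}

The last step of the proof in \cite{BP2} requires the two elements
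called $g_0$ and $g'_0$ there to be equal, whereas they are only
conjugate. The discrepancy can be measured exactly. If $a\in A$
normalizes $T$, then $a(z_0)$ normalizes $T_0$, and hence also $H_0$.
So
$$
N_1\,:=\,H_0\,\{a(z_0)\ \mid\ a\in N_A(T)\}
$$
is a subgroup of $N_G(H_0)$. As before, let $P=E(T,z_0)$.

\begin{proposition}\label{prop-orbits}
The map $n\mapsto Pn$ induces a bijection from
$N_1\backslash N_G(H_0)$ to the set of $A$--orbits of
$\Gamma$--equivariant reductions of $E_G$ to $H_0$. In particular,
Theorem \ref{thm}(4) holds with $n=e$ for all pairs of reductions if
and only if $N_1=N_G(H_0)$.
\end{proposition}

\begin{proof}
Every orbit contains some $Pn$, by Theorem \ref{thm}(4). Moreover,
$a\cdot Pn=Pn'$ is equivalent to $a\cdot P=Pn'n^{-1}$. So it suffices
to show, for $m\in N_G(H_0)$, that $Pm$ lies in the $A$--orbit of $P$
if and only if $m\in N_1$.

If $m=h\,a(z_0)$ with $h\in H_0$ and $a\in N_A(T)$, then
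\eqref{eq-move} gives
$$
a\cdot P\,=\,E(T,z_0a(z_0))\,=\,Pa(z_0)\,=\,Pm .
$$

Conversely, suppose that $a\cdot P=Pm$ with $a\in A$. By
\eqref{eq-move}, all elements of $T$ and of $aTa^{-1}$ are constant
on $Pm$. Since $Pm$ is stable under $H_0$, \eqref{eq-equiv} shows
that their values there centralize $H_0$. In particular, these values
centralize $T_0$, so they lie in the center of $H_0$. An element of
$A$ is determined by its restriction to $Pm$, and therefore $T$ and
$aTa^{-1}$ commute. Their product is then a torus, so $aTa^{-1}=T$ by
maximality. Lastly, $z_0a(z_0)\in Pm$ gives $a(z_0)\in H_0m$, whence
$m\in N_1$.
\end{proof}

\begin{thebibliography}{BBNP}

\bibitem[At]{At} M. F. Atiyah, On the Krull--Schmidt theorem with
application to sheaves, \textit{Bull. Soc. Math. France} \textbf{84}
(1956), 307--317.

\bibitem[BBN1]{BBN1} V. Balaji, I. Biswas and D. S. Nagaraj,
Krull--Schmidt reduction for principal bundles, \textit{J. Reine
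Angew. Math.} \textbf{578} (2005), 225--234.

\bibitem[BBN2]{BBN2} V. Balaji, I. Biswas and D. S. Nagaraj,
Tannakian Krull--Schmidt reduction, \textit{J. Reine Angew. Math.}
\textbf{590} (2006), 227--230.

\bibitem[BBNP]{BBNP} V. Balaji, I. Biswas, D. S. Nagaraj and A. J.
Parameswaran, Krull--Schmidt reduction of principal bundles in
arbitrary characteristic, \textit{Expo. Math.} \textbf{24} (2006),
281--289.

\bibitem[BDP]{BDP} I. Biswas, A. Dey and M. Poddar, Equivariant
principal bundles and logarithmic connections on toric varieties,
arXiv:1507.02415.

\bibitem[BM]{BM} I. Biswas and F.-X. Machu, Automorphism group of
principal bundles, Levi reduction and invariant connections,
arXiv:1906.05364.

\bibitem[BP1]{BP1} I. Biswas and A. J. Parameswaran, Equivariant
reduction to torus of a principal bundle, \textit{K-Theory}
\textbf{31} (2004), 125--133.

\bibitem[BP2]{BP2} I. Biswas and A. J. Parameswaran, On the
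equivariant reduction of structure group of a principal bundle to a
Levi subgroup, \textit{J. Math. Pures Appl.} \textbf{85} (2006),
54--70; arXiv:math/0310035.

\bibitem[Bo]{Bo} A. Borel, \textit{Linear Algebraic Groups}, second
edition, Graduate Texts in Mathematics 126, Springer, New York, 1991.

\bibitem[Gr]{Gr} A. Grothendieck, Sur la classification des fibr\'es
holomorphes sur la sph\`ere de Riemann, \textit{Amer. J. Math.}
\textbf{79} (1957), 121--138.

\bibitem[JY]{JY} K. Jakob and Z. Yun, Counting absolutely
indecomposable $G$-bundles, arXiv:2412.19116.

\bibitem[Ri]{Ri} R. W. Richardson, Conjugacy classes in Lie algebras
and algebraic groups, \textit{Ann. of Math.} \textbf{86} (1967),
1--15.

\bibitem[We]{We} A. Weil, Remarks on the cohomology of groups,
\textit{Ann. of Math.} \textbf{80} (1964), 149--157.

\end{thebibliography}

\end{document}
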